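\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ker}{Ker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\gri}{\mathfrak{i}}
\newcommand{\grk}{\mathfrak{k}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[On the Arason--Pfister property]
{On the Arason--Pfister property of abstract Witt rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to an abstract Witt ring $R$ a group $M(R)$ which plays the role of
a Schur multiplier, and realize all its elements as $2$-fold Pfister forms
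lying in $I^3$ of a central extension of $R$.
It follows that a positive answer to Marshall's question on the
Arason--Pfister property $\AP(3)$ implies the degree $3$ case of Milnor's
conjecture for every abstract Witt ring.
We also answer the question positively, in all degrees, for central extensions
of Witt rings of fields. The general question is not decided here.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be an abstract Witt ring in the sense of Marshall \cite{Mar}, with
group of one-dimensional forms $G$ and fundamental ideal $I$.
Thus $R=\Lambda(G)/J$, where $\Lambda(G)=\dbZ[G]/([1]+[-1])$ and $J$ is
generated by the split $2$-fold Pfister forms.
The ring $R$ has the \textbf{Arason--Pfister property} $\AP(n)$ if no nonzero
element of $I^n$ is a sum of fewer than $2^n$ elements of $G$.

Let $\gri$ be the preimage of $I$ in $\Lambda(G)$, and define the
\textbf{multiplier} of $R$ by
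\[
M(R)=(J\cap\gri^3)/\gri J .
\]
We call an extension $R'\to R$ \textbf{central} if the fundamental ideal $I'$
of $R'$ annihilates the $2$-fold Pfister forms which split in $R$
(see \S4 for the precise definition).

\begin{mainthm}
Let $R$ be an abstract Witt ring.
\begin{enumerate}
\item[(a)]
For every central extension $R'$ of $R$, the kernel of $(I')^3\to I^3$ is a
quotient of $M(R)$.
\item[(b)]
There is a central extension for which this kernel is isomorphic to $M(R)$ and
consists of $2$-fold Pfister forms.
\item[(c)]
All central extensions of $R$ satisfy $\AP(3)$ if and only if $R$ satisfies
$\AP(3)$ and $M(R)=0$.
\end{enumerate}
\end{mainthm}

By the Hauptsatz of Arason and Pfister \cite{AP}, the Witt ring of a field of
characteristic $\neq2$ satisfies $\AP(n)$ for all $n$.
For abstract Witt rings, $\AP(1)$ and $\AP(2)$ are among the axioms, and the
question whether the higher properties follow goes back to \cite{Mar}.
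The answer is positive for reduced Witt rings, by Dickmann and Miraglia
\cite[Ch.\ 7]{DM}, and for Witt rings of elementary type;
see also Lorenz and Sch\"onert \cite[\S4]{LS}.
A general proof is announced in the preprint \cite{RRM}.
We have not verified it, and make no use of it.

A second problem is whether Milnor's map $k_n(R)\to I^n/I^{n+1}$ is bijective
for all $R$ (see \cite[Ch.\ 9]{DM} for the abstract setting).
For fields, the case $n=3$ is due to Merkurjev--Suslin \cite{MS} and Rost, and
the general case to Orlov, Vishik and Voevodsky \cite{OVV}.

\emph{We do not settle either problem in general.}
What we prove is that in degree $3$ the first one contains the second:
if every abstract Witt ring satisfies $\AP(3)$, then $k_3(R)\cong I^3/I^4$ for
every abstract Witt ring $R$, those of fields included
(Corollary \ref{implies Milnor}).
This may be surprising, since for fields $\AP(3)$ needs only the Clifford
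invariant.
In the opposite direction, one ring $R$ with $M(R)\neq0$ would answer
Marshall's question negatively. We have not found such a ring.

The Main Theorem also yields unconditional cases of the Hauptsatz.
It holds for all central extensions of Witt rings of fields
(Corollary \ref{over fields}), and in particular for formally real abstract
Witt rings with finitely many orderings and no nonzero torsion $3$-fold Pfister
form (Corollary \ref{A3}). No finiteness assumption on $G$ is needed.

The definition of $M(R)$ imitates Hopf's formula for the Schur multiplier.
To prove (b) we refine the quaternion symbol of $R$ by two ingredients:
\begin{enumerate}
\item[(i)] a homomorphism $J/\gri J\to M(R)$, which detects the multiplier;
\item[(ii)] a bilinear correction term on a larger group, which vanishes on the
third power of the fundamental ideal.
\end{enumerate}
The refinement may destroy the common slot axiom.
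We restore it by adjoining the missing slots one round after another, in the
manner of M.\ Hall's free completion of a partial plane \cite{Hall}.
The freedom in (ii) makes this possible without affecting (i).

In \S2 we fix notation and describe the graded ring of $\Lambda(G)$.
The multiplier is compared with Milnor's map in \S3, and with central
extensions in \S4.
The construction occupies \S5, and \S6 contains the Main Theorem and its
consequences.
In \S7 we give a pairing with nonzero multiplier which satisfies all the axioms
except for certain instances of the common slot axiom.

\section{Preliminaries}
Let $G$ be a multiplicative group of exponent dividing $2$ with a distinguished
element $-1$, possibly equal to $1$. We write $-a=(-1)a$.

\subsection*{A) The group ring}
In $\Lambda(G)=\dbZ[G]/([1]+[-1])$ put $\pf a=1-[a]$ and
$\pf{a_1,\ldots,a_n}=\pf{a_1}\cdots\pf{a_n}$. Then
\begin{equation}\label{identities}
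\begin{gathered}
\pf{ab}=\pf a+\pf b-\pf{a,b},\qquad \pf{a,-a}=0,\\
\pf b-\pf c=[c]\pf{bc}.
\end{gathered}
\end{equation}
Let $\gri=\gri_G$ be the ideal generated by the elements $\pf a$.
It contains $2=\pf{-1}$, and $\Lambda(G)/\gri=\dbF_2$.
Since $[b]\pf a=\pf{ab}-\pf b$, the additive group $\gri^n$ is generated by the
elements $\pf{a_1,\ldots,a_n}$.

Write $\ell(a)$ for $a\in G$ regarded as a vector over $\dbF_2$.
Let $P_*(G)$ be the tensor algebra of this vector space modulo the relations
$\ell(a)\ell(-a)=0$.

\begin{lem}\label{graded}
The map $\ell(a)\mapsto\pf a$ induces isomorphisms
$P_n(G)\cong\gri^n/\gri^{n+1}$.
\end{lem}
\begin{proof}
The maps are well defined by (\ref{identities}).
Let $(x_i)$ be a basis of a complement of $\{1,-1\}$ in $G$.
Then $\Lambda(G)$ is the group ring of this complement, over $\dbZ$ if
$-1\neq1$, and over $\dbF_2$ if $-1=1$.
It has the basis $u_S=\prod_{i\in S}\pf{x_i}$, with $S$ finite, and
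$u_Su_T=2^{|S\cap T|}u_{S\cup T}$.
Hence $\gri^n$ is spanned by the $2^ju_S$ with $j+|S|\geq n$.
Thus $\gri^n/\gri^{n+1}$ has the $\dbF_2$-basis $2^{n-|S|}u_S$, where
$|S|\leq n$ in the first case and $|S|=n$ in the second.

Expanding $\ell(ab)\ell(-ab)=0$ shows that $P_*(G)$ is commutative.
As $\ell(a)^2=\ell(-1)\ell(a)$, the space $P_n(G)$ is spanned by the
corresponding elements $\ell(-1)^{n-|S|}\prod_{i\in S}\ell(x_i)$.
These map to the above basis.
\end{proof}

\subsection*{B) Symbols}
Let $A$ be an $\dbF_2$-vector space.
A \textbf{symbol} is a bilinear map $\sigma\colon G\times G\to A$ with
$\sigma(a,-a)=0$ for all $a$. Symbols are symmetric.
By Lemma \ref{graded} they correspond to homomorphisms $\gri^2\to A$ which
vanish on $\gri^3$, via $\pf{a,b}\mapsto\sigma(a,b)$.
We use the same letter for both.

If $\sigma$ is bilinear and symmetric, then $a\mapsto\sigma(a,-a)$ is a
homomorphism. In this case it suffices to check $\sigma(a,-a)=0$ on generators.

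\subsection*{C) Abstract Witt rings}
A \textbf{quaternionic structure} on $G$ is a map $q$ from $G\times G$ onto a
set with a distinguished point $0$, such that:
\begin{enumerate}
\item[(Q1)] $q(a,b)=q(b,a)$;
\item[(Q2)] $q(a,-a)=0$;
\item[(Q3)] $q(a,b)=q(a,c)$ if and only if $q(a,bc)=0$;
\item[(Q4)] if $q(a,b)=q(c,d)$, then $q(a,bx)=q(c,dx)=0$ for some $x\in G$.
\end{enumerate}
In view of (Q3), condition (Q4) is the usual \textbf{common slot axiom}.
Let $J$ be the ideal generated by the $\pf{a,b}$ with $q(a,b)=0$, let
$R=\Lambda(G)/J$, and let $I=\gri/J$.
By \cite[Ch.\ 2--4]{Mar}, the rings obtained in this way are exactly the
abstract Witt rings, and
\begin{equation}\label{Marshall}
q(a,b)=q(c,d)\quad\Longleftrightarrow\quad
\pf{a,b}=\pf{c,d}\ \text{ in } R.
\end{equation}
Abstract Witt rings are also equivalent to the special groups of \cite{DM}.
The square class group of a field $F$ of characteristic $\neq2$, with its
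quaternion algebras, gives $R=W(F)$.

\section{The multiplier}
Let $R=\Lambda(G)/J$ be an abstract Witt ring.
By the definition of $M(R)$ there is an exact sequence of $\dbF_2$-vector
spaces
\begin{equation}\label{sequence}
0\to M(R)\to J/\gri J\to\gri^2/\gri^3 .
\end{equation}
Let $k_*(R)$ be the quotient of $P_*(G)$ by the ideal generated by the
$\ell(a)\ell(b)$ with $q(a,b)=0$.
\textbf{Milnor's map} $k_n(R)\to I^n/I^{n+1}$ sends
$\ell(a_1)\cdots\ell(a_n)$ to the class of $\pf{a_1,\ldots,a_n}$.

\begin{prop}\label{Milnor kernel}
Milnor's map $k_3(R)\to I^3/I^4$ is surjective, and its kernel is a quotient of
$M(R)$.
\end{prop}
\begin{proof}
By Lemma \ref{graded} it is the natural map
\[
\gri^3/(\gri^4+\gri J)\to\gri^3/(\gri^4+(J\cap\gri^3)).\qedhere
\]
\end{proof}

For fields, the vanishing of the multiplier is a reformulation of known
results. Let $F$ have characteristic $\neq2$. We use two facts.
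\begin{enumerate}
\item[(F1)] (Elman--Lam \cite{EL}.)
Two isometric $3$-fold Pfister forms over $F$ are connected by a finite chain
of steps, each replacing two of the entries, $a,b$, by $a',b'$ with
$\pf{a,b}\cong\pf{a',b'}$.
\item[(F2)] (Arason--Elman \cite{AE}; see \cite[\S42]{EKM}.)
The additive group $I^3(F)$ is presented by the isometry classes of $3$-fold
Pfister forms, subject to $\pf{1,1,1}=0$ and
\[
\pf{ab,c,d}+\pf{a,b,d}=\pf{a,bc,d}+\pf{b,c,d}.
\]
\end{enumerate}

\begin{prop}\label{fields}
$M(W(F))=0$.
\end{prop}
\begin{proof}
By (F1), the class of $\pf{a,b,c}$ in $\gri^3/\gri J$ depends only on the
isometry class of this form.
The relations in (F2) hold in $\Lambda(G)$, by (\ref{identities}).
We obtain an inverse to the natural map $\gri^3/\gri J\to I^3(F)$, whose kernel
is $M(W(F))$.
\end{proof}

\section{Central extensions}
We keep $R=\Lambda(G)/J$ fixed.
Consider a group $H=G\times K$ of exponent dividing $2$, with the distinguished
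element $-1\in G$.
Denote by $p$ both the projection $H\to G$ and the induced retraction
$\Lambda(H)\to\Lambda(G)$.
The kernel $\grk$ of the latter is generated by the $\pf k$, $k\in K$.
From $\gri_H=\gri_G\oplus\grk$ we get
\begin{equation}\label{splitting}
\gri_H^n=\gri_G^n\oplus\grk\,\gri_H^{n-1},\qquad n\geq1.
\end{equation}
Call a pair $(a,b)\in H\times H$ \textbf{$p$-split} if $q(p(a),p(b))=0$, and
set
\[
N_H=\{z\in\gri_H^2\ |\ p(z)\in J\}=J\oplus\grk\,\gri_H .
\]
All pairs in $K\times H$ are $p$-split.
Hence $N_H$ is the ideal generated by the $\pf{a,b}$ with $(a,b)$ $p$-split.

\begin{defin}
An \textbf{extension} of $R$ is the Witt ring $R'=\Lambda(H)/J'$ of a
quaternionic structure $q'$ on a group $H$ as above, such that every pair with
$q'(a,b)=0$ is $p$-split.
It is \textbf{central} if $\pf{a,b,c}=0$ in $R'$ for all $p$-split pairs
$(a,b)$ and all $c\in H$.
\end{defin}

Thus $R'$ is a central extension if and only if
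$\gri_HN_H\subseteq J'\subseteq N_H$.
In this case $p$ induces an epimorphism $R'\to R$.
Note that $R$ is a central extension of itself.

\begin{prop}\label{upper bound}
Let $R'$ be a central extension of $R$.
Then the inclusion $\Lambda(G)\subseteq\Lambda(H)$ induces an epimorphism
\[
\mu\colon M(R)\to\Ker\bigl((I')^3\to I^3\bigr).
\]
\end{prop}
\begin{proof}
Both $\gri_GJ$ and $\grk\,\gri_H^2$ lie in $\gri_HN_H\subseteq J'$.
The first inclusion shows that $\mu$ is well defined.
By the second one and (\ref{splitting}), each element of $(I')^3$ is
represented by some $z\in\gri_G^3$.
Since $p(z)=z$, this element vanishes in $R$ exactly when $z\in J$.
\end{proof}

\section{Twisted quaternionic structures}
Put $A=M(R)$. By (\ref{sequence}) we may choose a homomorphism
\[
\epsilon\colon J\to A
\]
which vanishes on $\gri_GJ$ and restricts to the natural projection on
$J\cap\gri_G^3$.

\subsection*{A) Twists}
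A \textbf{twist} is a triple $(H,p,\sigma)$, where $H\supseteq G$ has exponent
dividing $2$, $p\colon H\to G$ is a retraction, and
$\sigma\colon H\times H\to A$ is a symbol.
Then $H=G\times\Ker(p)$, so the notation of \S4 applies. Define
\[
\delta\colon N_H\to A,\quad \delta(z)=\epsilon(p(z))+\sigma(z),
\qquad J_H=\Ker(\delta).
\]
We have $\gri_HN_H\subseteq\gri_H^3$ and $p(\gri_HN_H)\subseteq\gri_GJ$.
Therefore $\gri_HN_H\subseteq J_H$.
Since $\Lambda(H)=\dbZ\cdot1+\gri_H$, it follows that $J_H$ is an ideal. Set
\[
q_H(a,b)=\pf{a,b}+J_H\ \in\ \Lambda(H)/J_H .
\]
By (\ref{identities}), $q_H$ satisfies (Q1), (Q2) and (Q3).

A twist $(H',p',\sigma')$ \textbf{enlarges} $(H,p,\sigma)$ if $H\subseteq H'$
and $p',\sigma'$ extend $p,\sigma$.
Then an element of $\gri_H^2$ lies in $J_H$ if and only if it lies in
$J_{H'}$.
Hence $q_H$ and $q_{H'}$ identify the same pairs of elements of $H$.

\subsection*{B) Adjoining common slots}

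\begin{lem}\label{one slot}
Let $(H,p,\sigma)$ be a twist, and suppose that $q_H(a,b)=q_H(c,d)$.
Then there are an enlargement $(H',p',\sigma')$ and $x\in H'$ with
$q_{H'}(a,bx)=q_{H'}(c,dx)=0$.
\end{lem}
\begin{proof}
If $a=1$ or $c=1$, take $H'=H$ and $x=1$.
If $a=c$, take $H'=H$ and $x=b$, and use (Q3).
So assume that $a,c$ are linearly independent over $\dbF_2$.

As $J_H\subseteq N_H$, we have $\pf{p(a),p(b)}=\pf{p(c),p(d)}$ in $R$.
By (\ref{Marshall}) and (Q4) for $R$, there is $g\in G$ such that
$\pf{p(a),p(b)g}$ and $\pf{p(c),p(d)g}$ belong to $J$.
By the independence of $a,c$, there is a homomorphism $\chi\colon H\to A$ with
\begin{align*}
\chi(a)&=\sigma(a,b)+\epsilon(\pf{p(a),p(b)g}),\\
\chi(c)&=\sigma(c,d)+\epsilon(\pf{p(c),p(d)g}).
\end{align*}
Let $H'=H\times\{1,x\}$ with a new generator $x$. Extend $p$ and $\sigma$ by
\[
p'(x)=g,\qquad \sigma'(x,h)=\sigma'(h,x)=\chi(h),\qquad
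\sigma'(x,x)=\chi(-1),
\]
where $h\in H$.
Then $\sigma'$ is symmetric and $\sigma'(x,-x)=0$, so $\sigma'$ is a symbol.
The pair $(a,bx)$ is $p'$-split, and
\[
\delta(\pf{a,bx})=\epsilon(\pf{p(a),p(b)g})+\sigma(a,b)+\chi(a)=0.
\]
The same computation applies to $(c,dx)$.
\end{proof}

\begin{prop}\label{completion}
There is a twist $(H,p,\sigma)$ such that:
\begin{enumerate}
\item[(i)] $q_H$ is a quaternionic structure;
\item[(ii)] for every $c\in H$ there is $x\in\Ker(p)$ such that
$\sigma(x,c)=0$ and the map $\sigma(x,\cdot)\colon H\to A$ is surjective.
\end{enumerate}
\end{prop}
\begin{proof}
The union of a chain of enlargements is a twist.
Start from $H_0=G$, with $p=\mathrm{id}$ and $\sigma=0$.

Given $H_n$, well-order the quadruples in $H_n$ with
$q_{H_n}(a,b)=q_{H_n}(c,d)$.
Apply Lemma \ref{one slot} to each of them in turn, taking unions at limit
ordinals. This gives an enlargement $H_n'$.
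Form $H_{n+1}$ from $H_n'$ by adjoining independent generators $x_n$ and
$y_{n,\alpha}$, $\alpha\in A$, all mapped by $p$ to $1$. Put
\[
\sigma(x_n,y_{n,\alpha})=\sigma(y_{n,\alpha},x_n)=\alpha .
\]
Let $\sigma$ vanish on all other pairs of new generators, and between the new
generators and $H_n'$. This is again a symbol.

Let $H=\bigcup_nH_n$.
Each quadruple in $H$ lies in some $H_n$, so $q_H$ satisfies (Q4).
If $c\in H_n$, then $x=x_n$ is as in (ii).
\end{proof}

\subsection*{C) The resulting Witt ring}
Fix a twist as in Proposition \ref{completion}, and let $R'=\Lambda(H)/J'$ be
the Witt ring of $q_H$.
The generators of $J'$ lie in $J_H$, so $J'\subseteq J_H\subseteq N_H$.
In particular, $R'$ is an extension of $R$.

Every $\alpha\in A$ equals $\delta(\pf{a,b})$ for some $p$-split pair $(a,b)$.
Indeed, $\delta(\pf{x,y})=\sigma(x,y)$ when $p(x)=1$, and we may use (ii).
Two $p$-split pairs with the same value of $\delta$ have the same image under
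$q_H$. By (\ref{Marshall}), applied to $q_H$, they define the same Pfister form
in $R'$. Denote this form by $e(\alpha)$.

\begin{prop}\label{twisted ring}
The extension $R'$ is central.
The map $e\colon A\to R'$ is an injective homomorphism, and every $z\in N_H$
has image $e(\delta(z))$ in $R'$.
\end{prop}
\begin{proof}
Let $(a,b)$ be $p$-split and let $c\in H$.
Take $x$ as in Proposition \ref{completion}(ii), and $y$ with
$\sigma(x,y)=\delta(\pf{a,b})$.
In $R'$ we have $\pf{a,b}=\pf{x,y}$ and $\pf{x,c}=0$.
Hence $\pf{a,b,c}=\pf{x,c}\pf y=0$. Thus $R'$ is central.

Given $\alpha,\beta\in A$, take $x\in\Ker(p)$ and $y,y'\in H$ with
$\sigma(x,y)=\alpha$ and $\sigma(x,y')=\beta$.
By (\ref{identities}) and centrality,
\[
e(\alpha+\beta)=\pf{x,yy'}=\pf{x,y}+\pf{x,y'}-\pf{x,y,y'}=e(\alpha)+e(\beta).
\]
If $e(\alpha)=0$, then an element $\pf{a,b}$ representing it lies in
$J'\subseteq\Ker(\delta)$, so $\alpha=0$.

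Finally, the natural map $N_H\to R'$ and the map $e\circ\delta$ both vanish on
$\gri_HN_H$.
They agree on the elements $\pf{a,b}$ with $(a,b)$ $p$-split, and these span
$N_H/\gri_HN_H$. Therefore the two maps coincide.
\end{proof}

\section{The main results}

\begin{proof}[Proof of the Main Theorem]
Part (a) is Proposition \ref{upper bound}.

For (b), take $R'$ as in Proposition \ref{twisted ring}.
Let $z\in J\cap\gri_G^3$ have class $\alpha\in M(R)$.
Then $\sigma(z)=0$ and $\epsilon(z)=\alpha$, so $\delta(z)=\alpha$.
Hence $\mu(\alpha)=e(\alpha)$.
Thus the epimorphism $\mu$ is injective, and its values are $2$-fold Pfister
forms.

For (c), suppose first that $M(R)=0$ and that $R$ satisfies $\AP(3)$.
Let $R'$ be a central extension, and let $\varphi\in(I')^3$ be a sum of fewer
than $8$ elements of $H$.
Its image in $R$ is zero, so $\varphi=0$ by (a).

Conversely, suppose that all central extensions satisfy $\AP(3)$.
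Then $R$ does.
A $2$-fold Pfister form is a sum of four one-dimensional forms, so the kernel
in (b) is zero. Hence $M(R)=0$.
\end{proof}

Together with Proposition \ref{Milnor kernel}, part (c) gives:

\begin{cor}\label{implies Milnor}
If Milnor's map $k_3(R)\to I^3/I^4$ is not bijective, then some central
extension of $R$ fails $\AP(3)$.
Consequently, if $\AP(3)$ holds for all abstract Witt rings, then $M(R)=0$ and
$k_3(R)\cong I^3/I^4$ for all of them.
\end{cor}

\begin{cor}\label{over fields}
Let $F$ be a field of characteristic $\neq2$ and let $R'$ be a central
extension of $W(F)$.
Then $(I')^n\cong I^n(F)$ for $n\geq3$, and $R'$ satisfies $\AP(n)$ for all
$n$.
\end{cor}
\begin{proof}
By Propositions \ref{fields} and \ref{upper bound}, the epimorphism
$(I')^n\to I^n(F)$ is injective for $n\geq3$.
For these $n$, the Hauptsatz for $F$ therefore gives $\AP(n)$ for $R'$.
The cases $n\leq2$ hold in every abstract Witt ring.
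\end{proof}

The next corollary has a hypothesis which does not mention a field.
It is an abstract analog of the results of Elman and Lam on fields without
torsion $3$-fold Pfister forms (see \cite[\S35]{EKM}).

\begin{cor}\label{A3}
Let $R'$ be a formally real abstract Witt ring with finitely many orderings, in
which every torsion $3$-fold Pfister form is zero.
Then $(I')^3$ is torsion-free, and $R'$ satisfies $\AP(n)$ for all $n$.
\end{cor}
\begin{proof}
Let $H$ be the group of $R'$.
The quotient $R$ of $R'$ by its torsion ideal is a reduced abstract Witt ring
with the same orderings, whose group $G$ is the image of $H$
\cite[Ch.\ 4]{Mar}.
A reduced abstract Witt ring with finitely many orderings is the Witt ring of a
Pythagorean field (\cite{Cra}, \cite[Ch.\ 6]{Mar}).

Since $-1\neq1$ in $G$, the map $p\colon H\to G$ has a homomorphic section
preserving $-1$. Thus $R'$ is an extension of $R$.
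If $(a,b)$ is $p$-split, then $\pf{a,b,c}$ is torsion in $R'$, and hence zero.
So the extension is central, and Corollary \ref{over fields} applies.
\end{proof}

\section{An example}
The multiplier and the sequence (\ref{sequence}) make sense for any map $q$
satisfying (Q1)--(Q3).
The following example shows that a proof of its vanishing would have to use
(Q4).

\begin{exam}
Let $G$ be the additive group $\dbF_4^3$, with trivial distinguished element,
and let $q(a,b)=a\wedge b\in\bigwedge^2_{\dbF_4}G$.
Conditions (Q1)--(Q3) are clear.
Suppose that $a\wedge b=c\wedge d\neq0$, with $a,c$ independent over $\dbF_4$.
Then $b=\lambda a+\kappa c$ and $d=\kappa a+\nu c$ for suitable scalars, and
$x=\kappa(a+c)$ is a common slot.
Thus (Q4) can fail only when $c\in\{\omega a,\omega^2a\}$, where
$\dbF_4=\dbF_2(\omega)$.

The ideal $J$ is generated by the elements
$\pf{a,\omega a}=\sum_{t\in\dbF_4}[ta]$.
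Define an additive map $\Phi\colon\Lambda(G)\to\dbF_4$ by
$\Phi([v])=v_1v_2v_3$.
The sum $\sum_{t\in\dbF_4}t^j$ is $0$ for $j=0,1,2$ and is $1$ for $j=3$.
Hence
\[
\Phi([v]\pf{a,\omega a})=\sum_{t\in\dbF_4}\prod_{i=1}^3(v_i+ta_i)=a_1a_2a_3 .
\]
This does not depend on $v$, so $\Phi(\gri J)=0$.

If the multiplier were zero, then (\ref{sequence}) would give a symbol
$\beta\colon G\times G\to\dbF_4$ with $\beta(a,\omega a)=a_1a_2a_3$ for all
$a$.
The left hand side is quadratic over $\dbF_2$, so its sum over the subgroup
$\dbF_2^3$ of $G$ is $0$.
The sum of the right hand side is $1$.
Therefore the multiplier is nonzero.
\end{exam}

\begin{thebibliography}{EKM08}

\bibitem[AE01]{AE}
J.\,K.\ Arason and R.\ Elman,
\emph{Powers of the fundamental ideal in the Witt ring},
J.\ Algebra \textbf{239} (2001), 150--160.

\bibitem[AP71]{AP}
J.\,K.\ Arason and A.\ Pfister,
\emph{Beweis des Krullschen Durchschnittsatzes f\"ur den Wittring},
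Invent.\ Math.\ \textbf{12} (1971), 173--176.

\bibitem[Cra78]{Cra}
T.\,C.\ Craven,
\emph{Characterizing reduced Witt rings of fields},
J.\ Algebra \textbf{53} (1978), 68--77.

\bibitem[DM00]{DM}
M.\,A.\ Dickmann and F.\ Miraglia,
\emph{Special groups: Boolean-theoretic methods in the theory of quadratic
forms}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{145} (2000), no.\ 689.

\bibitem[EKM08]{EKM}
R.\ Elman, N.\ Karpenko, and A.\ Merkurjev,
\emph{The algebraic and geometric theory of quadratic forms},
Amer.\ Math.\ Soc.\ Colloq.\ Publ., vol.\ 56, 2008.

\bibitem[EL72]{EL}
R.\ Elman and T.\,Y.\ Lam,
\emph{Pfister forms and $K$-theory of fields},
J.\ Algebra \textbf{23} (1972), 181--213.

\bibitem[Hal43]{Hall}
M.\ Hall, \emph{Projective planes},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{54} (1943), 229--277.

\bibitem[LS25]{LS}
N.\ Lorenz and A.\ Sch\"onert,
\emph{Normal quaternionic matrices and finitely generated Witt rings},
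arXiv:2505.14485.

\bibitem[Mar80]{Mar}
M.\ Marshall, \emph{Abstract Witt rings},
Queen's Papers in Pure and Applied Mathematics, vol.\ 57, 1980.

\bibitem[MS91]{MS}
A.\,S.\ Merkurjev and A.\,A.\ Suslin,
\emph{The norm residue homomorphism of degree three},
Math.\ USSR-Izv.\ \textbf{36} (1991), 349--367.

\bibitem[OVV07]{OVV}
D.\ Orlov, A.\ Vishik, and V.\ Voevodsky,
\emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms},
Ann.\ of Math.\ \textbf{165} (2007), 1--13.

\bibitem[RRM22]{RRM}
K.\,M.\,A.\ Roberto, H.\,R.\,O.\ Ribeiro, and H.\,L.\ Mariano,
\emph{The general Arason--Pfister Hauptsatz}, arXiv:2210.03784.

\end{thebibliography}

\end{document}
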